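\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Bound of $k/5-2$ for Smith's Longest Cycles Conjecture via Paths Outside a Longest Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith conjectured that two longest cycles of a $k$-connected graph, $k\geq 2$, always have at least $k$ common vertices.
We prove that they have more than $k/5-2$, improving the bound $k/600$ of Ma, Ning, and Zhao, and that they have at least $(1-o(1))k$ when the circumference is $o(k^2)$.
Both results come from a bound, optimal up to a constant factor, on the length of a path that avoids a longest cycle.
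\end{abstract}

\maketitle

\section{Introduction}
High connectivity makes it difficult for two longest cycles of a graph to avoid each other.
A conjecture of Smith, recorded by Gr\"otschel in 1984, predicts exactly how much they must share \cite{bondy,grotschel}.

\begin{conjecture}[Smith]\label{conj:smith}
For $k\geq 2$, any two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

\subsection{Previous Results and Approaches}
The work of Gr\"otschel \cite{grotschel} and of Stewart and Thompson \cite{stewart} settles the cases $k\leq 8$.
For graphs of order $n$, Guti\'errez and Valqui \cite{gv} proved the conjecture when $k\geq (n+16)/7$, and Guti\'errez \cite{gutierrez} recently obtained the bound $\min\{k,10k-n-30\}$.

For arbitrary graphs, the first bound was $\Omega(k^{1/2})$, due to Burr and Zamfirescu (see \cite{bondy}).
The exponent was raised to $3/5$ by Chen, Faudree, and Gould \cite{cfg}, to $5/8$ by Groenland, Longbrake, Steiner, Turcotte, and Yepremyan \cite{glsty}, to $2/3$ by Ma and Zhao \cite{mz}, and to $8/11$ by D.~Chen \cite{chen}.
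Each of these proofs bounds the number of edges in an auxiliary graph that records disjoint paths between the two cycles.

In September 2026, Ma, Ning, and Zhao \cite{mnz} proved the linear bound $k/600$ by another route.
The second cycle contains a long path that avoids the first.
Using a local version of a theorem of Bondy and Locke \cite{bl}, they turn such paths into a long cycle that avoids the first cycle, and the attachments of the new cycle must then be far apart.
Their proof needs a decomposition of the second cycle and a separate argument for small circumference.

\subsection{Our Contribution}
Our main result improves the constant from $1/600$ to $1/5$.

\begin{theorem}\label{thm:main}
For $k\geq 2$, any two longest cycles of a $k$-connected graph have more than $k/5-2$ common vertices.
\end{theorem}

Combined with an inequality of Nikoghosyan \cite{niko}, the same argument gives a second bound.

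\begin{theorem}\label{thm:short}
For $k\geq 12$, any two longest cycles of a $k$-connected graph of circumference $\ell$ have at least $k-5\ell/(k-10)$ common vertices.
\end{theorem}

Thus Smith's conjecture holds asymptotically when $\ell=o(k^2)$, and in particular when $k/\sqrt n\to\infty$.
We do not prove the conjecture itself: in general, a factor of $5$ remains.

The closest earlier work is \cite{mnz}.
From it we take the plan of playing one longest cycle against a path outside it.
We also take the device of choosing disjoint paths with the fewest edges off a given path and then uncrossing \cite[Section 4]{mnz}.
Summing detour lengths over consecutive attachments is classical.

There are two new ingredients.
First, we assign to each attachment an interval of the outside path, so that contributions from different parts of the path add up.
This replaces both the decomposition and the separate case in \cite{mnz}, and it applies to every path outside a longest cycle.
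Second, we route a long path directly between two prescribed vertices, by averaging over walks that switch among at most four disjoint paths.
The factor $5$ is lost only in this second step.

\subsection{Roadmap}
Section \ref{sec:prelim} fixes notation and collects the facts we quote.
Section \ref{sec:proof} proves both theorems assuming a routing lemma (Lemma \ref{lem:route}), which is proved in Appendix \ref{sec:route}.

\section{Preliminaries and Conventions}\label{sec:prelim}
The length $|P|$ of a path or cycle $P$ is its number of edges, and $P[u,v]$ is the subpath of a path $P$ between $u$ and $v$.
For $U\subseteq V(B)$, we write $N_B(U)$ for the set of vertices of $B$ outside $U$ that have a neighbor in $U$.

From now on, $G$ is a $k$-connected graph, $X$ and $Y$ are longest cycles of $G$, $\ell$ is their length, and $m=|V(X)\cap V(Y)|$.
It is classical that $m\geq 2$ and $\ell\geq k$ (see \cite{bondy}).
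The first fact gives Theorem \ref{thm:main} for $k\leq 11$, and both theorems are trivial if $m\geq k$.
We therefore assume that $k\geq 12$ and $m<k$.

\subsection{Fragments and Ears}
The components of $Y-V(X)$, called \emph{fragments}, are paths in $G-X$.
There are at most $m$ of them, and together they contain $\ell-m>0$ vertices.
Hence, if $\bar p$ is the length of a longest path in $G-X$, then
\begin{equation}\label{eq:frag}
\ell\leq m(\bar p+2).
\end{equation}

An \emph{ear} is a path of length at least $2$ that meets $X$ exactly in its two ends.
Since $X$ is a longest cycle, each arc of $X$ between the ends of an ear is at least as long as the ear.

The following result of Nikoghosyan \cite{niko} is needed only for Theorem \ref{thm:short}.

\begin{theorem}[Nikoghosyan]\label{thm:niko}
Let $C$ be a longest cycle in a non-Hamiltonian graph of minimum degree $\delta$, and let $\bar p$ be the length of a longest path that avoids $C$.
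Then $|C|\geq(\bar p+2)(\delta-\bar p)$.
\end{theorem}

\subsection{Connectivity}
Let $A$ and $A'$ be disjoint subgraphs.
An \emph{$A$--$A'$ path} has one end in each and no other vertex in either.
Distinct $A$--$A'$ paths are \emph{independent} if they share no vertex outside $A\cup A'$.
Besides Menger's theorem, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every vertex $v$ of $G-X$ has a \emph{fan}: $k$ paths from $v$ to $X$ that share only $v$ and meet $X$ only in their last vertices.
\item\label{F2} Let $y,y'$ be distinct vertices of a $2$-connected graph, and let $U$ be a subgraph with at least two vertices. Then there are two disjoint paths from $\{y,y'\}$ to $U$, each meeting $U$ only in its last vertex.
\item\label{F3} For all $U,U'\subseteq V(B)$, we have $|N_B(U\cap U')|+|N_B(U\cup U')|\leq|N_B(U)|+|N_B(U')|$.
\end{enumerate}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:short} and Reduction to a Routing Lemma}\label{sec:proof}

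\subsection{Setup}
Both theorems will follow quickly from the next one, which does not involve $Y$.

\begin{theorem}\label{thm:outside}
Let $X$ be a longest cycle of a $k$-connected graph $G$, where $k\geq 12$.
If $G-X$ contains a path of length $p\geq 0$, then
\[ |X|\geq\frac{(k-10)(p+10)}{5}. \]
\end{theorem}

This is best possible up to a constant factor.
The join of $K_k$ with $k+1$ disjoint copies of $K_{p+1}$ is $k$-connected, and each of its longest cycles has length $k(p+2)$ and misses one of the copies.

We construct ears with the following lemma.

\begin{lemma}[Routing lemma]\label{lem:route}
Let $B$ be a $2$-connected graph containing a path that is the concatenation of subpaths $A$, $Q$, $A'$, where $A$ and $A'$ are disjoint and may be single vertices.
Let $y,y'$ be distinct vertices of $B$, and obtain $B^+$ by adding a new, possibly parallel, edge $yy'$.
Let $\lambda$ be the maximum number of independent $A$--$A'$ paths in $B$.
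Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\lambda\in\{2,3\}$ and $B^+$ has $\lambda+1$ independent $A$--$A'$ paths, or
\item $\lambda\geq 4$.
\end{enumerate}
Then $B$ contains a $y$--$y'$ path of length at least $|Q|/5$.
\end{lemma}

Fix a path $P=v_0v_1\cdots v_p$ in $H=G-X$.
If $p=0$, then a fan from $v_0$ divides $X$ into $k$ arcs of length at least $2$, and Theorem \ref{thm:outside} holds.
So assume that $p\geq 1$.

The blocks of $H$ that contain edges of $P$ form a chain.
Each meets $P$ in a subpath, and consecutive ones share one vertex of $P$.
Below, ``block'' always means one of these, ordered along $P$.
Their union $H_0$ is an induced subgraph of $H$, and every component of $H-V(H_0)$ has at most one neighbor in $H_0$.

\subsection{Assigning Intervals}
Let $B$ be a block, with $B\cap P=P[v_s,v_t]$.
For $s\leq i<j\leq t$, put $A_i=P[v_s,v_i]$ and $A'_j=P[v_j,v_t]$.
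An \emph{$(i,j)$-side} is a set $U$ with $V(A_i)\subseteq U\subseteq V(B)$ such that $U\cup N_B(U)$ avoids $A'_j$.
Sides exist unless an edge joins $A_i$ to $A'_j$.

When sides exist, let $\lambda(i,j)$ be the least value of $|N_B(U)|$, and call the sides attaining it \emph{tight}.
In this case $B$ is $2$-connected, so $\lambda(i,j)\geq 2$.
By Menger's theorem, $\lambda(i,j)$ is the maximum number of independent $A_i$--$A'_j$ paths in $B$.
Unions and intersections of $(i,j)$-sides are $(i,j)$-sides, so by \ref{F3} one tight side is contained in all the others.

\begin{definition}\label{def:L}
For $0\leq i<p$, let $B$ be the block containing $v_iv_{i+1}$, with the notation above.
For $c\in\{2,3\}$, if $\lambda(i,j)=c$ for some $j$, take the largest such $j$ and let $U_c$ be the smallest tight $(i,j)$-side.
The set $L_i$ consists of
\begin{itemize}
\item all vertices of the blocks preceding $B$, and
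\item the vertices of $B-v_t$ that lie in each of $U_2,U_3$ that is defined.
\end{itemize}
Put $L_p=V(H_0)$.
Define $R_0,\dots,R_p$ symmetrically, by reversing $P$.
For $y\in V(H_0)$, let
\[ \alpha(y)=\min\{i:y\in L_i\},\qquad \beta(y)=\max\{j:y\in R_j\}. \]
\end{definition}

\begin{lemma}\label{lem:L}
The following statements hold, as do their mirror images for the sets $R_j$.
\begin{enumerate}[label=(\roman*)]
\item We have $v_i\in L_i$ and $|N_{H_0}(L_i)|\leq 5$.
\item If $y$ lies in a block $B$ with $B\cap P=P[v_s,v_t]$, then $s\leq\alpha(y)\leq t$.
\item If $s\leq i<j\leq t$ and $\lambda(i,j)\in\{2,3\}$, then every tight $(i,j)$-side contains $L_i\cap V(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $v_i\in L_i$, and $N_{H_0}(L_p)$ is empty.
Let $i<p$.
If neither $U_2$ nor $U_3$ is defined, then $N_{H_0}(L_i)=\{v_t\}$.
Otherwise $N_{H_0}(L_i)$ lies in the union of the sets $N_B(U_c)$ that are defined, which has at most $2+3$ vertices.
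This proves (i).

For (ii), the set $L_t$ contains $V(B)$, while $L_i$ avoids $V(B)$ for $i<s$.

For (iii), let $c=\lambda(i,j)$, and let $j^*\geq j$ be the index used to define $U_c$.
Since $A'_{j^*}\subseteq A'_j$, a tight $(i,j)$-side is also a tight $(i,j^*)$-side, so it contains $U_c$.
\end{proof}

The sets $L_i$ and $R_j$ are chosen so that the routing lemma applies to every pair of vertices in a block.

\begin{lemma}\label{lem:interval}
Let $y,y'$ be distinct vertices of $H_0$, and put $i=\min\{\alpha(y),\alpha(y')\}$ and $j=\max\{\beta(y),\beta(y')\}$.
Then $H_0$ contains a $y$--$y'$ path of length at least $(j-i)/5$.
\end{lemma}

\begin{proof}
Suppose first that $y$ and $y'$ lie in one block $B$, with $B\cap P=P[v_s,v_t]$.
We find the path inside $B$.
By Lemma \ref{lem:L}(ii), $s\leq i,j\leq t$.
If $j-i\leq 1$, any $y$--$y'$ path will do.
So assume that $j-i\geq 2$, in which case $B$ is $2$-connected.

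If an edge joins $A_i$ to $A'_j$, then $B$ has a cycle containing $P[v_i,v_j]$.
By \ref{F2}, some $y$--$y'$ path contains at least half of this cycle, and we are done.
Otherwise $\lambda=\lambda(i,j)$ is defined.
We check the hypothesis of Lemma \ref{lem:route} with $A=A_i$, $Q=P[v_i,v_j]$, and $A'=A'_j$.

There is nothing to check if $\lambda\geq 4$, so let $\lambda\in\{2,3\}$.
If the new edge $yy'$ joins $A$ to $A'$, it is itself an additional independent path.
If not, consider any set $S$ of $\lambda$ vertices outside $A\cup A'$ that separates $A$ from $A'$ in $B$.
Let $U$ and $U'$ be the components of $B-S$ containing $A$ and $A'$.
By Lemma \ref{lem:L}(iii) and its mirror image, $U$ contains $L_i\cap V(B)$ and $U'$ contains $R_j\cap V(B)$.
One of $y,y'$ lies in $L_i$ and one lies in $R_j$, so the new edge joins $U$ to $U'$.
Thus no such $S$ separates $A$ from $A'$ in $B^+$, and Menger's theorem gives $\lambda+1$ independent paths.
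Lemma \ref{lem:route} now supplies the required path.

Now suppose that no block contains both vertices, and that $y$ comes first in the chain.
Let $B$ be the last block containing $y$, and let $v_t$ be its last vertex on $P$.
Let $B'$ be the first block containing $y'$, and let $v_{s'}$ be its first vertex on $P$.
Then $y\neq v_t$, $y'\neq v_{s'}$, and $t\leq s'$.
By Lemma \ref{lem:L}(ii), $i=\alpha(y)$ and $j=\beta(y')$.

Since $\beta(v_t)\geq t$ and $\alpha(v_{s'})\leq s'$, the first case gives a $y$--$v_t$ path in $B$ of length at least $(t-i)/5$ and a $v_{s'}$--$y'$ path in $B'$ of length at least $(j-s')/5$.
Joining them by $P[v_t,v_{s'}]$ completes the proof.
\end{proof}

\subsection{Summing Around the Cycle}

\begin{proof}[Proof of Theorem \ref{thm:outside}]
Put $O_i=L_i\cap R_i$.
By Lemma \ref{lem:L}(i), $v_i\in O_i$ and $|N_{H_0}(O_i)|\leq 10$.
Every $y\in O_i$ satisfies $\alpha(y)\leq i\leq\beta(y)$.

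Say that $x\in V(X)$ is \emph{attached} to $y\in V(H_0)$ if some $x$--$y$ path has all its inner vertices in $H-V(H_0)$.
Let $S(x)$ be the set of vertices of $\bigcup_iO_i$ to which $x$ is attached, and call $x$ a \emph{terminal} if $S(x)\neq\emptyset$.
For a terminal $x$, put
\[ \alpha(x)=\min_{y\in S(x)}\alpha(y),\qquad \beta(x)=\max_{y\in S(x)}\beta(y),\qquad f(x)=\beta(x)-\alpha(x)\geq 0. \]
Two terminals $x,x'$ are \emph{twins} if $S(x)=S(x')$ and this set has exactly one element.

List the terminals in their cyclic order on $X$, and divide the list into \emph{runs}, that is, maximal sequences of consecutive twins.
A terminal with no neighboring twin is a run by itself.
The function $f$ is constant on each run.
Let $\nu$ be the number of terminals, and let $\Phi$ be the sum of $f$ over the runs, counting each run once.

\smallskip\noindent\emph{Step 1: counting fan paths.}
For each $i$, take a fan from $v_i$ and discard the paths that meet $N_{H_0}(O_i)$.
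At least $k-10$ paths remain.
A path in $H$ that leaves $H_0$ cannot return to it.
Hence the vertices that a remaining path has in $H_0$ form an initial segment of it, and this segment lies in $O_i$.
Its last vertex belongs to $S(x)$, where $x$ is the end of the path on $X$.
So $x$ is a terminal and $\alpha(x)\leq i\leq\beta(x)$.
In particular, $\nu\geq k-10\geq 2$.

There are at least two runs.
Otherwise all terminals would have $S(x)=\{y\}$ for a single vertex $y$, and for any $v_i\neq y$, two paths of the fan from $v_i$ would contain $y$.

Now count the remaining paths of all $p+1$ fans according to the runs in which they end.
A run with one terminal receives at most $f+1$ paths.
Consider a run of $h\geq 2$ twins with $S(x)=\{y\}$.
It receives paths from at most $f+1$ fans, and all these paths contain $y$.
A fan therefore contributes at most one path, unless it starts at $y$, in which case it contributes at most $h$.
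So this run receives at most $f+h$ paths.
Summing over the runs gives
\begin{equation}\label{eq:count}
(k-10)(p+1)\leq\Phi+\nu.
\end{equation}

\smallskip\noindent\emph{Step 2: measuring arcs.}
Let $x'$ be the terminal following $x$, and let $g$ be the length of the arc of $X$ from $x$ to $x'$.
Any two terminals are joined by an ear, so $g\geq 2$.
We claim that if $x$ and $x'$ are not twins, then
\begin{equation}\label{eq:gap}
g\geq 2+\frac{\beta(x')-\alpha(x)}{5}.
\end{equation}

Choose $y\in S(x)$ with $\alpha(y)=\alpha(x)$ and $y'\in S(x')$ with $\beta(y')=\beta(x')$.
If $y=y'$, then $S(x)$ or $S(x')$ has a second element, and we replace the corresponding one of $y,y'$ by it.
In either case we obtain distinct vertices $y\in S(x)$ and $y'\in S(x')$ with
\[ \min\{\alpha(y),\alpha(y')\}\leq\alpha(x),\qquad \max\{\beta(y),\beta(y')\}\geq\beta(x'). \]
The paths attaching $x$ to $y$ and $x'$ to $y'$ are disjoint, because no component of $H-V(H_0)$ has two neighbors in $H_0$.
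Together with the path from Lemma \ref{lem:interval}, they form an ear that proves \eqref{eq:gap}.

The same argument applies with the roles of $x$ and $x'$ exchanged.
Averaging the two inequalities gives $g\geq 2+(f(x)+f(x'))/10$.
Each run is bordered by two arcs to which this applies, so $|X|\geq 2\nu+\Phi/5$.
By \eqref{eq:count} and $\nu\geq k-10$,
\[ |X|\geq\frac{\Phi+\nu}{5}+\frac{9\nu}{5}\geq\frac{(k-10)(p+10)}{5}. \qedhere \]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:short}}
Let $\bar p$ be the length of a longest path in $G-X$.
By \eqref{eq:frag} and Theorem \ref{thm:outside},
\[ m(\bar p+2)\geq\ell\geq\frac{(k-10)(\bar p+10)}{5}. \]
Hence $m>(k-10)/5$, which is Theorem \ref{thm:main}.

Since $G$ has minimum degree at least $k$, Theorem \ref{thm:niko} and \eqref{eq:frag} give $m\geq k-\bar p$.
Theorem \ref{thm:outside} gives $\bar p<5\ell/(k-10)$, and Theorem \ref{thm:short} follows. \qed

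\appendix
\section{Proof of Lemma \ref{lem:route}}\label{sec:route}
In case (i), we work in $B^+$ and put $r=\lambda+1$.
In case (ii), we work in $B$ and put $r=4$.
Contract $A$ to a vertex $a$ and $A'$ to a vertex $b$, deleting loops and keeping parallel edges.
Then $Q$ is an $a$--$b$ path, and there are $r\in\{3,4\}$ internally disjoint $a$--$b$ paths.
A path or cycle through $a$ or $b$ lifts to the original graph by inserting a subpath of $A$ or $A'$.

\subsection{Rails and Rungs}
Choose $r$ internally disjoint $a$--$b$ paths with as few edges outside $Q$ as possible, and call them \emph{rails}.
A \emph{rung} is a subpath of $Q$ of positive length whose ends lie on rails, and which has no other vertex and no edge on a rail.
Every edge of $Q$ lies on a rail or on exactly one rung.

The first part of the next claim, and the second part for two rungs, appear in \cite[Section 4]{mnz}.

\begin{claim}\label{cl:order}
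Every rung joins inner vertices of two different rails.
Every family of pairwise disjoint rungs and rail vertices has a linear order such that each rail, traversed from $a$ to $b$, meets the members that it intersects in increasing order.
\end{claim}

\begin{proof}
Recall that $a$ and $b$ lie on all rails.
If the first statement fails, then some rung has both ends on one rail.
The rung and the rail segment between its ends form a cycle, so this segment has an edge outside $Q$.
Replacing the segment by the rung contradicts the choice of the rails.

For members $D,D'$ of the family, write $D\to D'$ if some rail meets $D$ before $D'$.
It suffices to show that this relation is acyclic.
Suppose not, and take a shortest directed cycle $D_1\to\cdots\to D_h\to D_1$, with indices modulo $h\geq 2$.
Let $Z_g$ be a rail witnessing $D_g\to D_{g+1}$.

These rails are distinct.
Indeed, if $Z_g=Z_{g'}$ with $g\neq g'$, and this rail meets $D_g$ before $D_{g'}$, then the arc $D_g\to D_{g'+1}$ shortens the cycle.
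Neither $a$ nor $b$ lies on a directed cycle, so each $D_g$ is a rung between $Z_{g-1}$ and $Z_g$.

Replace $Z_g$ by the path that follows $Z_g$ up to $D_g$, crosses $D_g$, and continues along $Z_{g-1}$ to $b$.
The resulting $r$ paths are internally disjoint, since $Z_g$ is used only up to $D_g$ and from $D_{g+1}$ onward.
The discarded rail segments form a cycle with the rungs $D_g$, so they contain an edge outside $Q$.
This again contradicts the choice of the rails.
\end{proof}

Number the rungs along $Q$.
Only consecutive rungs can meet, so the odd rungs are pairwise disjoint, and so are the even rungs.
We call these two families the \emph{classes}.

\subsection{Walkers}
Fix a family $\mathcal D$ of pairwise disjoint rungs, ordered as in Claim \ref{cl:order}.
Start one walker at $a$ on each rail, and treat the rungs of $\mathcal D$ in order.
At each rung, the two walkers on its rails advance to its ends, cross it in opposite directions, and so exchange rails.
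Finally, all walkers advance to $b$.

Each walker traces an $a$--$b$ path, which we also call a \emph{walker} and identify with its edge set.
By construction:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Every rail edge lies in exactly one walker, and every rung of $\mathcal D$ lies in exactly two.
\item\label{W2} Two walkers meet only at $a$, at $b$, and on the rungs where they exchange rails.
\end{enumerate}
In the symmetric difference $W\triangle W'$ of two distinct walkers, the common rungs cancel, so the two walkers stay on their rails there instead of exchanging.
Thus $W\triangle W'$ consists of two internally disjoint $a$--$b$ paths.

\begin{claim}\label{cl:split}
For each of the two classes, split its walkers into two nonempty groups.
Then for some class there are walkers $W,W'$ in different groups such that $W\triangle W'$ contains at least $|Q|/4$ edges of $Q$.
\end{claim}

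\begin{proof}
Choose a class, and then one walker from each group, uniformly at random.
The group sizes are $(1,2)$, $(1,3)$, or $(2,2)$.
A given walker is chosen with probability at least $1/3$.
Of two given walkers, exactly one is chosen with probability at least $1/2$.
By \ref{W1}, a rail edge lies in $W\triangle W'$ with probability at least $1/3$, and a rung does so with probability at least $\frac12\cdot\frac12$.
\end{proof}

With four walkers, we can also prescribe the ends of a path.
For a set $\mathcal E$ of rungs, let $J(\mathcal E)$ be the union of the rails and the rungs in $\mathcal E$.
Let $q(\mathcal E)$ be the number of edges of $Q$ in $J(\mathcal E)$.

\begin{claim}\label{cl:ends}
Let $r=4$, and let $z,z'$ be distinct rail vertices that are not the two ends of a rung in $\mathcal E$.
Then $J(\mathcal E)$ contains a $z$--$z'$ path of length at least $q(\mathcal E)/4$.
\end{claim}

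\begin{proof}
Let $\mathcal D$ be the intersection of $\mathcal E$ with one class.
The \emph{event} of $z$ is the rung of $\mathcal D$ containing $z$ if there is one, and is the vertex $z$ otherwise.
Define the event of $z'$ likewise.
The two events are disjoint.
Order them together with $\mathcal D$ by Claim \ref{cl:order}, putting $a$ first and $b$ last if they occur.
By symmetry, assume that the event of $z$ comes first.

Let $T$ be a walker that leaves $z$ along a rail, and let $T'$ be a walker that reaches $z'$ along a rail.
Put $F=T[a,z]\cup T'[z',b]$.
By \ref{W2} and the order of the events, the two paths forming $F$ are disjoint.

We check that $W\triangle F$ is a $z$--$z'$ path for each of the four walkers $W$.
Between the two events, it coincides with $W$.
If $z=a$ or $W=T$, it simply starts at $z$ and follows $W$.
Otherwise, up to and including the event of $z$, it coincides with $W\triangle T$.
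There it consists of two internally disjoint paths from $a$, one ending at $z$ and the other continued by $W$.
The situation from the event of $z'$ onward is symmetric.
By \ref{W2}, these pieces form a single path.

An edge that lies in exactly one walker lies in one or three of the four sets $W\triangle F$.
An edge that lies in exactly two walkers lies in exactly two of them.
Now take both classes.
By \ref{W1}, the resulting eight $z$--$z'$ paths cover every edge of $J(\mathcal E)$ at least twice, so one of them is long enough.
\end{proof}

\begin{claim}\label{cl:any}
Let $r=4$.
Any two distinct vertices $w,w'$ in the union of the rails and rungs are joined in this union by a path of length at least $|Q|/5$.
\end{claim}

\begin{proof}
We first show that if $w$ and $w'$ lie on a common rung $D\in\mathcal E$, then $J(\mathcal E)$ has a $w$--$w'$ path of length at least $q(\mathcal E)/5$.
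Let $d=|D[w,w']|$.
If $d\geq q(\mathcal E)/5$, use $D[w,w']$.
Otherwise apply Claim \ref{cl:ends} to the ends of $D$ and the set $\mathcal E\setminus\{D\}$.
This is allowed because $Q$ is a path, so no other rung has the same ends.
Extending the resulting path along $D$ to $w$ and $w'$ gives length at least
\[ |D|-d+\frac{q(\mathcal E)-|D|}{4}\geq\frac{q(\mathcal E)-d}{4}\geq\frac{q(\mathcal E)}{5}. \]
Together with Claim \ref{cl:ends}, this shows that for every $\mathcal E$, any two distinct rail vertices are joined in $J(\mathcal E)$ by a path of length at least $q(\mathcal E)/5$.

It remains to treat vertices $w,w'$ that lie on no common rung.
If $w$ is an inner vertex of a rung, call that rung $D$; otherwise let $D$ be the one-vertex path $w$.
Define $D'$ likewise for $w'$.
Choose a subpath of $D$ from $w$ to an end $z$ of $D$, and a subpath of $D'$ from $w'$ to an end $z'$ of $D'$.

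We can have $z=z'$ only if both $D$ and $D'$ are rungs, and then for only one of the four choices.
So some choice with $z\neq z'$ contains at least $(|D|+|D'|)/3$ edges.
Let $\mathcal E$ consist of all rungs other than $D$ and $D'$.
Joining $z$ to $z'$ in $J(\mathcal E)$ as above gives a $w$--$w'$ path of length at least
\[ \frac{|D|+|D'|}{3}+\frac{|Q|-|D|-|D'|}{5}\geq\frac{|Q|}{5}. \qedhere \]
\end{proof}

\subsection{The Two Cases}
In case (i), the graph $B$ has only $r-1$ independent $A$--$A'$ paths, so the new edge $yy'$ lies on a rail.
For each class, let one group consist of the walker containing this edge, and let the other group consist of the remaining walkers.
Claim \ref{cl:split} gives a cycle through $yy'$ with at least $|Q|/4$ edges of $Q$.
Lift it to $B^+$ and delete the new edge to obtain the required path.

In case (ii), view the rails as $A$--$A'$ paths in $B$.
Let $A_0\subseteq A$ and $A'_0\subseteq A'$ be the shortest subpaths containing their ends.
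Let $U$ be the union of $A_0$, $A'_0$, the rails, and the rungs.
By \ref{F2}, there are disjoint paths from $\{y,y'\}$ to $U$ that meet $U$ only in their last vertices $w\neq w'$.
It suffices to find a $w$--$w'$ path in $U$ of length at least $|Q|/5$.

If $w$ and $w'$ remain distinct after the contraction, lift the path from Claim \ref{cl:any} using subpaths of $A_0$ and $A'_0$.

Otherwise, by symmetry, both lie on $A_0$, with $w$ before $w'$.
Group the walkers according to whether they start on $A_0$ at or before $w$, or after $w$.
Both groups are nonempty by the minimality of $A_0$.
Take $W$ and $W'$ from Claim \ref{cl:split}.
Lifting $W\triangle W'$ through $A'_0$ gives a path between their starting vertices with at least $|Q|/4$ edges.
Extend it along $A_0$ from the earlier starting vertex to $w$, and from the later one to $w'$.
The first extension lies at or before $w$ and the second lies strictly after $w$, so they are disjoint.
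This completes the proof of Lemma \ref{lem:route}. \qed

\end{document}
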